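# Global solutions and damped oscillations for the $f(R)$-Klein-Gordon system with large data

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Starobinsky model $f(R)=R+\ell R^2/2$, coupled to a massless Klein-Gordon field, in spherical symmetry. We prove that every dispersive solution of General Relativity with compactly supported data, however large, persists as a future geodesically complete solution of the modified theory for all small $\ell>0$. At the centre the Ricci scalar obeys $R=\tau^{-3/2}[\mathrm{Re}(A\mathrm e^{i\tau/\sqrt{3\ell}})+O(\tau^{-1/10})]$, where $\tau$ is proper time. If $A$ vanishes, an arbitrarily small perturbation of the data makes it non-zero. For weak pulses we compute $A$ explicitly and find that it does not vanish for small $\ell$. These results extend the global theory of the limit $\ell\to0$ beyond small data, and they give the late-time law of the damped oscillations seen in subcritical simulations.

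## 1. Introduction

Metric $f(R)$ theories add one scalar degree of freedom to General Relativity (GR) [1]. In the Starobinsky model [2], $f(R)=R+\ell R^2/2$, this scalar has mass $m=(3\ell)^{-1/2}$. The limit $\ell\to0$ is singular, since the mass diverges and the order of the field equations drops from four to two. It is therefore not evident that a strong-field solution of GR survives for all time once the quadratic term is switched on.

Beckering Vinckers, de la Cruz-Dombriz and Pollney [3] examined this question numerically for the Starobinsky-Klein-Gordon (SKG) system. Their subcritical evolutions follow those of the Einstein-Klein-Gordon (EKG) system and then develop additional damped oscillations. No oscillations were visible for their two smallest values of $\ell$, and no frequency or decay rate was derived. Critical collapse in the same model was simulated in [4].

The rigorous global results that we know of concern small data. Minkowski space is stable in the presence of a massive scalar field [5, 6]. Recently, LeFloch and Ma [7] proved global existence for $f(R)$ gravity with a massless field, uniformly in $\ell$, together with convergence to GR. They need no symmetry, but their data must be close to Minkowski space. In spherical symmetry, LeFloch and Mena [8] gave a characteristic formulation and pointed out the lack of global results. Within GR, large dispersive solutions have been analysed by Luk and Oh [9, 10] and constructed by Luk, Oh and Yang [11].

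Here we remove the smallness assumption for spherically symmetric, compactly supported data. Every dispersive EKG solution is accompanied, for small $\ell$, by future complete SKG solutions. At the centre these satisfy

$$R(\tau)=\tau^{-3/2}\left[\mathrm{Re}\left(A\,\mathrm e^{im\tau}\right)+O(\tau^{-1/10})\right].\tag{1}$$

We also show that $A\neq0$ generically, and we compute $A$ for weak pulses. The main observation is that, on a late hyperboloidal slice, a large dispersive solution is a *small* perturbation of the open Milne universe. We then prove that such perturbations are stable uniformly in $m$.

Several ingredients come from earlier work. Corrected energies for Milne models appear in [12] and, with a Klein-Gordon field, in [13, 14]. The spectral gap of hyperbolic space was used for the open Milne model in [15]. Hyperboloidal slices for massive fields go back to [16], and the extraction of asymptotics from slowly growing norms follows [17]. On bounded time intervals we use the bounded-derivative method for singular limits [18]; see also [19]. As in [7], convergence on compact regions is combined with uniform decay.

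Sections 2 and 3 set up the equations and the data. Section 4 treats late times and Section 5 treats the strong-field phase. The theorems are stated and proved in Section 6. Two appendices contain the estimates for the metric and the genericity argument.

## 2. The field equations in the Einstein frame

With $G=c=1$, the SKG equations are

$$f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu f_R+g_{\mu\nu}\Box f_R=8\pi\left(\partial_\mu\Phi\partial_\nu\Phi-\tfrac12g_{\mu\nu}(\partial\Phi)^2\right),\qquad\Box\Phi=0,\tag{2}$$

and their trace is

$$3\ell\,\Box R-R=-8\pi(\partial\Phi)^2.\tag{3}$$

We consider solutions with $F:=f_R=1+\ell R>0$ and define

$$\hat g=Fg,\qquad\phi=\tfrac12\ln F,\qquad\theta=\sqrt{4\pi/3}\,\Phi,\qquad Y=\tfrac m2\left(1-F^{-1}\right)=\frac{R}{6mF}.\tag{4}$$

By the standard conformal transformation [20], equations (2) are equivalent to those of the Lagrangian

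$$\hat R-6\left[\hat g^{\mu\nu}\left(\partial_\mu\phi\partial_\nu\phi+F^{-1}\partial_\mu\theta\partial_\nu\theta\right)+Y^2\right].\tag{5}$$

From now on geometric quantities refer to $\hat g$, unless stated otherwise. The Ricci scalar $R$ and the central proper time $\tau$ always refer to the physical metric $g$.

## 3. Reduction to spherical symmetry

### 3.1. Gauge conditions

Let $r$ be the areal radius and $M$ the Misner-Sharp mass. On a spherically symmetric slice, let $n$ be the future unit normal and $e$ the outward unit radial vector. We use slices on which

$$n(r)=Hr\ \text{ with $H$ constant},\qquad\Gamma:=e(r)=\sqrt{1+H^2r^2-2M/r}.\tag{6}$$

The case $H=0$ is polar slicing.

Where $2M<r$, the metric is locally $-\alpha^2d\bar t^{\,2}+(1-2M/r)^{-1}dr^2+r^2d\Omega^2$. Condition (6) is then the ordinary differential equation $d\bar t/dr=Hr/(\alpha\Gamma\sqrt{1-2M/r})$. Thus a slice is determined by $H$ and one of its spheres, depends smoothly on them, and is smooth at the centre. Where two slices meet, the one with larger $H$ is steeper.

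For a foliation with $H=H(t)$ and lapse $N$,

$$\hat g=-N^2dt^2+\Gamma^{-2}(dr-NHr\,dt)^2+r^2d\Omega^2,\qquad n=N^{-1}\partial_t+Hr\partial_r,\qquad e=\Gamma\partial_r.\tag{7}$$

In double null coordinates $(u,v)$ we have

$$n+e=\frac{\Gamma+Hr}{\partial_vr}\,\partial_v,\qquad n-e=\frac{\Gamma-Hr}{|\partial_ur|}\,\partial_u,\qquad\frac{du}{dr}\bigg|_{\rm slice}=-\frac{1-2M/r}{2\Gamma(\Gamma+Hr)|\partial_ur|}.\tag{8}$$

### 3.2. Constraints

Let $\rho$, $j$ and $\varpi$ be the $(n,n)$, $(n,e)$ and $(e,e)$ components of the Einstein tensor $\hat G$. Write $\hat\nabla_nn=ae$ and $\hat\nabla_en=ke$, so that $a=e(\ln N)$ and $[n,e]=an-ke$. On the two-dimensional orbit space,

$$\hat\nabla_A\hat\nabla_Br=\frac M{r^2}\hat g_{AB}-\frac r2\left(\hat G_{AB}-\hat g_{AB}\hat G^C{}_C\right).$$

Define the average $\mathcal Aw=r^{-3}\int_0^rw\,r'^2dr'$ and set $q=\rho-Hrj/\Gamma$. The three components of the last identity give

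$$\Gamma^2=1+H^2r^2-r^2\mathcal Aq,\qquad k=H+\frac{rj}{2\Gamma},\tag{9}$$

$$\Gamma^2\partial_rN=r\left[\dot H+N\left(H^2+\tfrac12\mathcal Aq+\tfrac12\varpi\right)\right].\tag{10}$$

### 3.3. Evolution equations

Our variables are $U=(P,Q,Y,\tilde P,\tilde Q)$, where $P=n\phi$, $Q=e\phi$, $\tilde P=F^{-1/2}n\theta$ and $\tilde Q=F^{-1/2}e\theta$. The scalar equations of (5), together with the commutator $[n,e]$, give

$$\begin{aligned}
nP&=eQ+(2\Gamma/r+a)Q-(k+2H)P-mY+2Y^2+\tilde Q^2-\tilde P^2,\\
nQ&=eP+aP-kQ,\\
nY&=mP-2YP,\\
n\tilde P&=e\tilde Q+(2\Gamma/r+a)\tilde Q-(k+2H)\tilde P+P\tilde P-Q\tilde Q,\\
n\tilde Q&=e\tilde P+a\tilde P-k\tilde Q+Q\tilde P-P\tilde Q.
\end{aligned}\tag{11}$$

The sources in (9) and (10) are

$$\rho=3|U|^2,\qquad\varpi=\rho-6Y^2,\qquad j=6(PQ+\tilde P\tilde Q).\tag{12}$$

The EKG system consists of the last two lines of (11) with $P=Q=Y=0$.

We regard $Q$, $\tilde Q$, $j$ and $a$ as radial vector fields. Then $eQ+2\Gamma Q/r$ is $\Gamma$ times a divergence on $\mathbb R^3$, and (11) is symmetric hyperbolic and regular at the centre. The large parameter $m$ enters (9)–(12) only through a constant antisymmetric matrix acting on $(P,Y)$.

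We shall use the following **continuation criterion**, for fixed $m$. Suppose that, on a bounded time interval, $U$ is supported in a fixed ball and bounded in $H^2$. Suppose also that $N$, $1/N$ and $(1-2M/r)^{-1}$ are bounded on that ball. Then the solution and the foliation extend smoothly beyond the interval.

Indeed, (9) bounds the Cauchy data of (5) in $H^3\times H^2$. By local existence and persistence of regularity [21], each slice has a smooth development of uniform thickness. This contains the limiting slice, and the differential equation of Section 3.1 continues the foliation. Outside the support the space-time is Schwarzschild, by Birkhoff's theorem.

### 3.4. Initial data

All data are smooth and spherically symmetric on $\mathbb R^3$. The fields $\Phi$, $R$ and their normal derivatives are supported in a ball $r\le r_0$. The initial slice is polar, which includes the time-symmetric case.

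**Definition 1.** An EKG development $(g^0,\Phi^0)$ is *dispersive* if the following holds. The causal future $\mathcal D$ of the ball is covered by null coordinates whose range is $\{1\le u\le v\}$ minus a bounded set, with centre $u=v$. For some $\Lambda$,

$$\Lambda^{-1}\le\partial_vr,\ -\partial_ur,\ 1-2M/r\le\Lambda,\tag{13}$$

$$|\Phi^0|+u|\partial_u\Phi^0|+v|\partial_v\Phi^0|\to0\quad\text{as }v\to\infty,\text{ uniformly in }u.\tag{14}$$

This restricts neither the size of the solution nor the rate in (14). Inside an outgoing cone from the centre, these conditions follow from the estimates that Luk and Oh prove for solutions scattering locally in the bounded-variation norm [9, Theorems 3.1 and 3.2]. In the remaining strip of bounded $u$, (14) is weaker than the usual $1/r$ fall-off of radiation. Our proofs use only (13) and (14).

**Definition 2.** A family of SKG data is *admissible* for $(g^0,\Phi^0)$ if it differs from the GR data by $O(\ell)$, with all spatial derivatives, on compact sets. The data compared are the induced metric, the extrinsic curvature, $\Phi$, $R$ and their normal derivatives.

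Admissible families always exist. Give $R$, $nR$, $\tilde P$ and $\tilde Q$ their GR values as functions of $r$. Then (9) with $H=0$ solves the constraints by quadrature, and $\theta$ follows by integrating inwards.

## 4. Evolution at late times

We write $\|\cdot\|$ for the $L^2$ norm and $[w]_d=\sum_{i\le d}\|\partial_t^iw\|_{H^{d-i}}$. In this section the time is called $s$, and $s\ge s_0\ge1$ and $m\ge1$. Constants implicit in $\lesssim$ are independent of $m$ and $s_0$.

### 4.1. Milne slices

Let $\Sigma_s$ be the slice with $H=1/s$ on which the Schwarzschild retarded time $u_S$ tends to a fixed value $u_\infty$ as $r\to\infty$. By (8), $u_S=u_\infty+s^2/(2r)+O(r^{-2})$ on $\Sigma_s$. Hence $N=\Gamma\partial_su_S\to1$ at infinity.

Put $r=s\sinh y$ and $\Gamma=\gamma\cosh y$. We identify each slice with hyperbolic space $\mathbb H^3$, with metric $dy^2+\sinh^2y\,d\Omega^2$. Derivatives $\nabla$ and norms now refer to this metric. With $\mathbf b=\tanh y\,\partial_y$,

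$$e=\frac\gamma s\,\partial_y,\qquad n=\frac1N\left(\partial_s+\frac{N-1}s\nabla_{\mathbf b}\right).\tag{15}$$

The Milne universe has $N=\gamma=1$. We set $Z=F^{-1/2}\theta/s$ and introduce

$$V=s^{3/2}\left(P+\frac{3Y}{2ms},\,Q,\,Y\right),\qquad\tilde V=s^{3/2}\left(\tilde P+\frac34Z,\,\tilde Q,\,Z\right),\qquad\mathcal V=(V,\tilde V).\tag{16}$$

The metric perturbation is collected in $\mathcal G=(N-1,\gamma-1,\nabla N,\nabla\gamma,sk-1)$.

The definitions give $eY=(m-2Y)Q$, $eZ=\tilde Q/s-QZ$ and $nZ=\tilde P/s-Z/(Ns)-PZ$. With these identities, (11) becomes

$$nV_1=\frac\gamma s\,\mathrm{div}\,V_2-mV_3+\frac{3V_3}{4ms^2}+\mathcal N_1,\qquad nV_2=\frac\gamma s\nabla V_1-\frac{V_2}s+\mathcal N_2,\qquad nV_3=mV_1+\mathcal N_3,\tag{17}$$

$$\begin{gathered}n\tilde V_1=\frac\gamma s\,\mathrm{div}\,\tilde V_2-\frac{3\tilde V_1}{4s}+\frac{15\tilde V_3}{16s}+\tilde{\mathcal N}_1,\\ n\tilde V_2=\frac\gamma s\nabla\tilde V_1-\frac{\tilde V_2}{4s}+\tilde{\mathcal N}_2,\qquad n\tilde V_3=\frac{\tilde V_1}s-\frac{\tilde V_3}{4s}+\tilde{\mathcal N}_3.\end{gathered}\tag{18}$$

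The nonlinear terms have the form

$$\mathcal N=s^{-3/2}(V*V+\tilde V*\tilde V)+s^{-1}\mathcal G*V,\qquad\tilde{\mathcal N}=s^{-3/2}V*\tilde V+s^{-1}\mathcal G*\tilde V.\tag{19}$$

Here $*$ denotes contractions whose coefficients are smooth in $N$, $\gamma$, $\mathbf b$ and $1/(ms)$. We also have

$$V_2=\frac{\gamma F}{ms}\nabla V_3,\qquad\gamma\nabla\tilde V_3=\tilde V_2-s^{-1/2}V_2\tilde V_3.\tag{20}$$

On $\mathbb H^3$ we use the embedding $H^1\subset L^4$, the Moser product inequalities, and

$$\|w\|\le\|\nabla w\|,\qquad\|w\|_\infty\lesssim\|w\|^{1/4}\|w\|_{H^2}^{3/4}.\tag{21}$$

In particular $[w_1w_2]_2\lesssim[w_1]_2[w_2]_2$. The metric is controlled by the following lemma, proved in Appendix A.

**Lemma 1.** *Let $\mathcal V$ have compact support on each slice.*

*(a) If $s^{-1}\|\mathcal V\|_\infty^2$ is small, then for $i\le3$*

$$\|\mathcal G\|_\infty\lesssim\frac{\|\mathcal V\|_\infty^2}s,\qquad\|\mathcal G\|_{H^i}\lesssim\frac{\|\mathcal V\|_\infty\|\mathcal V\|_{H^i}}s,\qquad\|\nabla^2N\|_\infty\lesssim\frac{\|\mathcal V\|_\infty\|\mathcal V\|_{H^2}}s.$$

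*Moreover $M/r\lesssim s^{-1}\|\mathcal V\|_{H^2}^2$.*

*(b) Let $d\le2$ and $K_d=\sum_{i\le d}\|\partial_s^i\mathcal V\|_{H^{2-i}}$. If $K_d^2/s$ is small, then $\|\partial_s^d\mathcal G\|_{H^{2-d}}\lesssim K_d^2/s$.*

### 4.2. Stability uniformly in the mass

Set $X=[V]_2$, $\tilde X=[\tilde V]_2$, $\lambda=s/s_0$ and $\delta=1/80$.

**Proposition 1.** *There is $\varepsilon>0$, independent of $m$ and $s_0$, with the following property. Suppose that $\mathcal V$ has compact support on $\Sigma_{s_0}$ and that $X(s_0)+\tilde X(s_0)\le\varepsilon$. Then the slices exist for all $s\ge s_0$. With $\varepsilon_1=X(s_0)+\tilde X(s_0)^2$,*

$$\tilde X\lesssim\tilde X(s_0)\lambda^{-1/8},\qquad X\lesssim\varepsilon_1\lambda^\delta,\qquad\|V\|_\infty+\|nV\|\lesssim\varepsilon_1.\tag{22}$$

*Every causal geodesic of $g$ that meets $\Sigma_{s_0}$ is future complete. There is $A\in\mathbb C$ with $|A|\lesssim m\varepsilon_1$ such that, at the centre,*

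$$\left|\tau^{3/2}R-\mathrm{Re}(A\mathrm e^{im\tau})\right|\le C\varepsilon_1\tau^{-1/10}\qquad\text{for }\tau\ge C.\tag{23}$$

*Here $C$ depends only on $m$, $s_0$ and a bound for $\tau$ at $\Sigma_{s_0}$.*

*Proof.* We argue by continuity, assuming on some interval that

$$X\le\sqrt\varepsilon\,\lambda^\delta,\qquad\tilde X+\|V\|_\infty+\|nV\|\le\sqrt\varepsilon.\tag{24}$$

Lemma 1 gives $[\mathcal G]_2\lesssim\varepsilon s^{-1}\lambda^{2\delta}$. Hence $[w]_2$ is equivalent to $\sum\|D^\alpha w\|$, where $D^\alpha$ runs over the operators $\nabla^in^{i'}$ of order $|\alpha|=i+i'\le2$.

*Step 1: commutation.* The operators $D^\alpha$ commute exactly with the mass terms in (17). By (15),

$$[\nabla,n]w=-\nabla\ln N\otimes nw+s^{-1}\mathcal G*(w,\nabla w).\tag{25}$$

Thus $D^\alpha V$ and $D^\alpha\tilde V$ satisfy the linear parts of (17) and (18), up to three kinds of error.

(I) The first kind comes from (19), from the term $3V_3/(4ms^2)$, from derivatives of the coefficients, from the last term in (25), and from commuting $n$ through $s^{-1}\gamma\nabla$. Since $\mathcal G$ contains $\nabla N$ and $\nabla\gamma$, the norm $[\mathcal G]_2$ controls first derivatives of $N,\gamma$ in $H^2$ and second derivatives in $H^1$. So no derivative is lost. For $V$ these errors are bounded in $L^2$ by a multiple of

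$$(s^{-2}+s^{-1}[\mathcal G]_2)X+s^{-3/2}(X^2+\tilde X^2)\lesssim s^{-5/4}X+s^{-3/2}\tilde X^2.$$

For $\tilde V$ the bound is $s^{-5/4}\tilde X$.

(II) Commuting covariant derivatives produces curvature terms. These are $s^{-1}$ times derivatives of the same field of order less than $|\alpha|$.

(III) The first term in (25) produces $\nabla\ln N$ times derivatives of order at most two. It also produces $\nabla^2\ln N$ times $nV$ or $n\tilde V$. Lemma 1(a) and (24) give $\|\nabla N\|_\infty\lesssim\varepsilon/s$ and

$$\|\nabla^2N\|_\infty\|nV\|\lesssim s^{-1}\sqrt\varepsilon\,(X+\tilde X)\|nV\|\lesssim\varepsilon X/s.$$

For $\tilde V$, equation (18) gives $\|n\tilde V\|\lesssim\tilde X/s$, so these errors are $O(\varepsilon\tilde X/s)$.

Errors (II) and (III) occur only when $D^\alpha$ contains a spatial derivative.

*Step 2: the massless field.* For a small constant $\kappa>0$ define

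$$\tilde E=\sum_\alpha\kappa^{2|\alpha|}\left(\|D^\alpha\tilde V_1\|^2+\|D^\alpha\tilde V_2\|^2\right)-\tfrac{15}{16}\|\tilde V_3\|^2.$$

By (20) and (21), $\|\tilde V_3\|\le(1+C\sqrt\varepsilon)\|\tilde V_2\|$. For $|\alpha|\ge1$, equation (20) and the last equation of (18) give

$$\|D^\alpha\tilde V_3\|\lesssim\sum_{|\beta|<|\alpha|}\|D^\beta(\tilde V_1,\tilde V_2)\|+\sqrt\varepsilon\,\tilde X.$$

Hence $\tilde E$ is equivalent to $\tilde X^2$.

We multiply each commuted equation by $N$ times the corresponding field and integrate by parts. This costs a relative error $O(s^{-1}\|\mathcal G\|_\infty)$. At order zero the products $\tilde V_1\tilde V_3$ cancel, and the linear contribution to $s\,d\tilde E/ds$ is

$$-\tfrac32\|\tilde V_1\|^2-\tfrac12\left(\|\tilde V_2\|^2-\tfrac{15}{16}\|\tilde V_3\|^2\right).$$

At higher order, the terms $D^\alpha\tilde V_3$ and the errors (II) are of lower order, so they gain a factor $\kappa$. Therefore

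$$s\frac{d\tilde E}{ds}\le\left[-\tfrac12+C\kappa+C_\kappa(\sqrt\varepsilon+s^{-1/4})\right]\tilde E.\tag{26}$$

*Step 3: the massive field.* Let $E=\sum_\alpha\kappa^{2|\alpha|}\|D^\alpha V\|^2$. In the same computation the terms proportional to $m$ cancel pointwise, and $-V_2/s$ has a favourable sign. We obtain

$$s\frac{dE}{ds}\le\left[C\kappa+C_\kappa(\sqrt\varepsilon+s^{-1/4})\right]E+C_\kappa s^{-1/2}\tilde X^2E^{1/2}.$$

Fix $\kappa$, and then $\varepsilon$, so that $C\kappa+C_\kappa\sqrt\varepsilon\le2\delta$. Gronwall's inequality gives the first two bounds in (22).

The equation for $nV$ contains only errors (I), which are integrable in $s$. Thus $\|nV\|\lesssim\varepsilon_1$.

*Step 4: the pointwise bound.* Equation (20) gives $\|V_2\|_{H^1}\lesssim X/s$, so $\|V_2\|_\infty\lesssim s^{-1/4}X\lesssim\varepsilon_1$ by (21). For $\zeta=V_3-iV_1$, the same $H^1$ bound and (17) give

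$$\partial_s\zeta=imN\zeta+\mathcal R,\qquad\|\mathcal R\|\lesssim\varepsilon_1s^{-3/2}\lambda^\delta.\tag{27}$$

We now use an elementary consequence of (21). Suppose that $\|\partial_sw\|\le cs^{-3/2}\lambda^\nu$ and $\|w\|_{H^2}\le c\lambda^\nu$, with $0\le\nu<1/8$. Apply (21) to the increments of $w$ over dyadic intervals and sum. This gives

$$\sup_{s'\ge s}\|w(s')-w(s)\|_\infty\lesssim c\,s^{-1/8}\lambda^\nu.\tag{28}$$

For $w=|\zeta|^2$ the mass drops out of (27), and we may take $c\simeq\varepsilon_1^2$ and $\nu=2\delta$. Hence $\|\zeta\|_\infty\lesssim\varepsilon_1$.

This proves (22), which improves (24) for small $\varepsilon$. The speed of light in the coordinate $y$ is $O(1/s)$, so the support stays compact. Lemma 1 and the continuation criterion now give existence for all $s$.

*Step 5: the oscillations.* Let $\vartheta=\int_{s_0}^sN\,ds'$. Lemma 1(a) gives $\|\nabla\vartheta\|_\infty\lesssim\ln\lambda$ and $\|\nabla^2\vartheta\|_\infty\lesssim\lambda^\delta$. So (28) applies to $w=\mathrm e^{-im\vartheta}\zeta$ with $c\simeq m^2\varepsilon_1$ and $\nu=2\delta$. It follows that

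$$\zeta=\mathrm e^{im\vartheta}\left(\zeta_\infty(y)+O(m^2\varepsilon_1s^{-1/10})\right).$$

At the centre $d\tau=F^{-1/2}N\,ds$, with $F-1=O(s^{-3/2})$ and $N-1=O(s^{-1})$. Hence $\tau=\vartheta+\tau_*+O(s^{-1/2})$ for a constant $\tau_*$, and $\tau=s+O(\ln s)$. Since $R=6mFs^{-3/2}\mathrm{Re}\,\zeta$, we obtain (23) with $A=6m\,\mathrm e^{-im\tau_*}\zeta_\infty(0)$.

*Step 6: completeness.* Causal curves stay in a compact set while $s$ is bounded, so $s\to\infty$ along each inextendible one. Let $\xi$ be the tangent of an affinely parametrized causal geodesic of $g$, and put $\mathcal E=-\hat g(\xi,n)=N\xi(s)$. The connections of $g$ and $\hat g$ differ by terms linear in $d\phi$, and $k,H>0$. The geodesic equation therefore gives

$$\frac{d\mathcal E}{ds}\le C(|P|+|Q|+|a|)\,\mathcal E\le Cs^{-3/2}\mathcal E.$$

Thus $\xi(s)$ is bounded, and the affine parameter tends to infinity. ∎

## 5. Evolution through the strong-field phase

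Fix a dispersive EKG solution, whose variables carry a superscript $0$.

### 5.1. The GR solution on late slices

**Lemma 2.** *The Milne slices exist for large $s$, and $\|\tilde V^0(s)\|_{H^2}\to0$.*

*Proof.* Choose $u_\infty$ one unit earlier than the Schwarzschild retarded time of the boundary of $\mathcal D$. Followed inwards, $\Sigma_s$ enters $\mathcal D$ at a radius $r_s\simeq s^2$. Inside $\mathcal D$, equations (8) and (13) give $-du/dr\simeq(1+r/s)^{-2}$ and $v-u\simeq r$. Hence

$$u\simeq\frac{s^2}{s+r}\simeq s(\Gamma-Hr),\qquad v\simeq s+r\simeq s(\Gamma+Hr).$$

For large $s$ the slice therefore stays in the region of large $v$ and reaches the centre.

By (8) and (14), $s(|\tilde P|+|\tilde Q|+|Z|)\to0$ uniformly. Equivalently, $s^{-1}\|\tilde V^0\|_\infty^2\to0$. Lemma 1(a) thus applies, and in particular $N>0$.

Multiply (18) by $N$ and repeat Step 2 with spatial derivatives only. Now $V=0$. By the Moser inequalities and Lemma 1(a), the nonlinear errors are bounded by

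$$Cs^{-1}\left(\|\mathcal G\|_\infty\|\tilde V^0\|_{H^2}+\|\mathcal G\|_{H^2}\|\tilde V^0\|_\infty\right)=o(1)\,s^{-1}\|\tilde V^0\|_{H^2}.$$

The bracket in (26) becomes $-\frac12+C\kappa+o(1)$, so the energy tends to zero. ∎

### 5.2. Uniform estimates for a finite time

Fix a large $s_0$, and let $T$ be the central proper time of $\Sigma_{s_0}$ in the GR solution. For $0\le t\le T$ we choose

$$H(t)=\frac t{s_0T},\qquad N(t,0)=1.$$

By the comparison property in Section 3.1, these slices of the GR solution lie between the initial slice and $\Sigma_{s_0}$. Since $\dot H>0$, equation (10) gives $N^0>0$. They therefore form a foliation joining the two.

Choose a ball $B\subset\mathbb R^3$ whose interior contains the part of $\mathcal D$ on all these slices. In this subsection the norms are Euclidean norms on $B$. Constants may depend on the GR solution and on $s_0$, but not on $m$.

**Proposition 2.** *Let $K>0$. Consider SKG data supported in $r\le r_0$, with $[U(0)]_3\le K$ and $\|U(0)-U^0(0)\|\le\eta$. If $\eta+m^{-1}$ is small enough, the solution exists in this gauge up to $t=T$, and*

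$$\sup_{0\le t\le T}[U-U^0]_2\le C_K(\eta+m^{-1})^{1/3}.\tag{29}$$

*Proof.* Put $K'=K+\sup[U^0]_2+1$. Assume on some interval that $[U]_2\le K'$ and $|N-N^0|+|\Gamma-\Gamma^0|\le c$. For small $c$, the quantities $N$, $\Gamma$ and $1-2M/r$ are bounded below. The outgoing light ray from $r_0$, which obeys $dr/dt=N(\Gamma+Hr)$, also stays inside $B$.

For $\mathcal M=(N,\Gamma,\nabla N,\nabla\Gamma,k)$, Appendix A shows that

$$\begin{gathered}{}[\mathcal M]_2\lesssim1,\qquad[\mathcal M]_3\lesssim1+[U]_3,\\ \|\mathcal M-\mathcal M^0\|+\|(N-N^0,\Gamma-\Gamma^0)\|_\infty\lesssim\|U-U^0\|.\end{gathered}\tag{30}$$

Apply up to three derivatives $\partial=\partial_{t,x}$ to (11). They commute with the mass terms, which cancel in the energy identity. For a principal coefficient $w$, the top-order commutators are $\partial w\,\partial^3U$, $\partial^2w\,\partial^2U$ and $\partial^3w\,\partial U$. We estimate them in $L^\infty\times L^2$, $L^4\times L^4$ and $L^4\times L^4$ respectively. By (30), each is $O(1+[U]_3)$, as are the differentiated lower-order terms. Gronwall's inequality gives $[U]_3\le C_K$.

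Next, let $U^{\rm app}$ be $U^0$ with its $Y$ component replaced by $((\tilde Q^0)^2-(\tilde P^0)^2)/m$. It solves (11), with the GR metric coefficients, up to $O(1/m)$. Subtracting the equations and using (30), we find

$$\frac d{dt}\|U-U^{\rm app}\|\lesssim\|U-U^{\rm app}\|+m^{-1}.$$

Hence $\|U-U^0\|\lesssim\eta+m^{-1}$. By (30), this improves the assumption on $N$ and $\Gamma$.

The bound on $[U]_3$ gives $[U(t)]_2\le K+C_Kt$. So the assumption on $[U]_2$ cannot fail before a time independent of $m$. On intervals of at least that length, interpolation in $t$ and $x$ between orders zero and three gives (29). This improves the remaining assumption, and the continuation criterion completes the proof. ∎

Admissible data satisfy the hypotheses, with $\eta=O(1/m)$. To check the bound on $[U(0)]_3$, consider

$$L:=mY-\tilde Q^2+\tilde P^2=\frac{FR-8\pi(\partial\Phi)^2}{6F^2}.$$

In GR we have $R=8\pi(\partial\Phi)^2$ identically. So at $t=0$, and with all spatial derivatives, $P$, $Q$, $L$ and $nL$ are $O(m^{-2})$, while $Y=O(m^{-1})$. Differentiating (9)–(11) successively in time gives

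$$n^i(P,Q)=O(m^{-2})\ \ (i\le2),\qquad n^iY=O(m^{-1})\ \ (i\le3),\qquad n^i(\tilde P,\tilde Q)=O(1)\ \ (i\le3).$$

Finally $n^2L=O(1)$, so $n^3(P,Q)=O(1)$.

### 5.3. Matching the two foliations

The slice $t=T$ of the SKG solution has $H=1/s_0$. We take it as $\Sigma_{s_0}$, which fixes $u_\infty$. By (29) and $\theta=-\int_r^\infty F^{1/2}\tilde Q\,\Gamma^{-1}dr'$, we have $V\to0$ and $\tilde V\to\tilde V^0$ in $H^2$ as $\eta+m^{-1}\to0$. It remains to control the time derivatives in the Milne foliation.

The variables $(P,Q,Y)$ are frame components of the space-time fields $d\phi$ and $Y$, and the two frames agree on $\Sigma_{s_0}$. By the product rule, their normal derivatives of order $d\le2$ in the two foliations differ by terms linear in derivatives of $(P,Q,Y)$ of order less than $d$. The coefficients involve only $k$ and the two accelerations $a$, together with the two values of $na$ when $d=2$. They do not involve $m$.

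Suppose that $\|\tilde V^0(s_0)\|_{H^2}$ is small. Lemma 1(a) bounds $\mathcal G$ in $H^2$. Then (29) gives $\|\partial_sV\|_{H^1}\to0$, and (18) gives $\|\partial_s\tilde V\|_{H^1}\le C\|\tilde V\|_{H^2}$. Lemma 1(b) now bounds $\partial_s\mathcal G$ in $H^1$, and the same reasoning applies to second derivatives. We conclude that

$$X(s_0)\to0,\qquad\limsup\tilde X(s_0)\le C\|\tilde V^0(s_0)\|_{H^2},\tag{31}$$

where $C$ is independent of $s_0$.

## 6. Global results

### 6.1. Large subcritical data

**Theorem 1.** *Let $(g^0,\Phi^0)$ be any dispersive EKG solution, and take an admissible family of SKG data. There is $\ell_0>0$ such that the following hold for $0<\ell<\ell_0$.*

*(i) The future development is smooth, has $f_R>0$, contains no trapped sphere of symmetry, and is future causally geodesically complete.*

*(ii) At the centre, $R$ obeys (1) for some $A\in\mathbb C$.*

*(iii) If $A=0$, the data are the member $\mu=0$ of a smooth one-parameter family of compactly supported data. For all small $\mu\neq0$ this family satisfies (i) and (ii) with $A\neq0$.*

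*(iv) As $\ell\to0$, $f_R\to1$ uniformly on the whole future, and the central values satisfy $\sup_{\tau\ge0}|\Phi(\tau)-\Phi^0(\tau)|\to0$.*

*Proof.* By Lemma 2, choose $s_0$ so that the right-hand side of (31) is less than $\varepsilon/2$. For small $\ell$, Proposition 2 carries the solution to $\Sigma_{s_0}$, where Proposition 1 applies. This gives (ii).

The region to the past of $\Sigma_{s_0}$ consists of a compact set and a Schwarzschild region in which $r$ stays away from $2M$. A future causal geodesic either meets $\Sigma_{s_0}$ or eventually remains in that Schwarzschild region. In both cases it is complete.

The physical areal radius is $F^{-1/2}r$, and

$$(n+e)(F^{-1/2}r)=F^{-1/2}\left(\Gamma+Hr-r(P+Q)\right).$$

This is positive by (22) and (29), which completes (i). Part (iii) is proved in Appendix B.

For (iv), note that $1-F^{-1}=2Y/m$ with $Y$ uniformly bounded. Up to $t=T$, the field $\Phi$ and the central proper time converge uniformly by (29). After that time, $|\Phi|\lesssim s_0^{-1/2}$ by (22), and $\Phi^0$ is small by (14). Since $s_0$ can be arbitrarily large, (iv) follows. ∎

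The theorem has a consequence for the threshold of collapse. Consider EKG data depending smoothly on an amplitude $p\ge0$ and supported in a fixed ball. Take SKG data that are admissible, locally uniformly in $p$. Let $p_*$ be the supremum of those $p$ for which all EKG solutions with amplitude in $[0,p]$ are dispersive. Define $p_*(\ell)$ in the same way, using property (i) for the SKG solutions.

**Corollary.** $\displaystyle\liminf_{\ell\to0}p_*(\ell)\ge p_*$.

*Proof.* Proposition 2 allows a discrepancy $\eta$ in the data. So each $p<p_*$ has a neighbourhood on which a single $\ell_0$ works. Every interval $[0,p_1]$ with $p_1<p_*$ is covered by finitely many such neighbourhoods. ∎

### 6.2. The amplitude for weak pulses

We now fix any $\ell>0$ and choose the unit of length so that $m\ge1$. Consider time-symmetric data, supported in $r\le r_0$, which depend smoothly on $p$ and are flat at $p=0$. Assume that

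$$\Phi=p\Phi_*+O(p^2),\qquad R=p^2R_*+O(p^3),\qquad\int R_*\,d^3x=8\pi\int|\nabla\Phi_*|^2d^3x,$$

with $\Phi_*\neq0$. The integral condition holds when $R$ has its GR value. It also follows from the constraint solved in [3], which at order $p^2$ reads $R_*-2\ell\Delta R_*=8\pi|\nabla\Phi_*|^2$.

Let $\widehat\Phi_*(\xi)=\int\mathrm e^{-i\xi\cdot x}\Phi_*\,d^3x$, which is real and radial. Define

$$I(t)=\frac4\pi\int_0^\infty\xi^4\,\widehat\Phi_*(\xi)^2\cos(2\xi t)\,d\xi,\qquad\beta(m)=-\int_0^\infty\mathrm e^{-imt}\dot I(t)\,dt.$$

**Theorem 2.** *For small $p$, conclusions (i) and (ii) hold, with*

$$A=p^2\left(\frac m{2\pi}\right)^{3/2}\mathrm e^{3\pi i/4}\beta(m)+o(p^2).\tag{32}$$

*The function $\beta$ has at most finitely many positive zeros. It satisfies*

$$\mathrm{Im}\,\beta=-\frac{m^5}{16}\,\widehat\Phi_*(m/2)^2,\qquad\beta=-96\pi\ell\,\|\Delta\Phi_*\|^2+O(\ell^2)\quad\text{as }\ell\to0.\tag{33}$$

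*Proof.* On compact sets the solution depends smoothly on $p$. Thus $\Phi=p\Phi_1+O(p^2)$, where $\Phi_1$ is the free wave with data $(\Phi_*,0)$. By (3), $R=p^2R_2+O(p^3)$, where

$$(\partial_t^2-\Delta+m^2)R_2=m^2S,\qquad S=8\pi\left(|\nabla\Phi_1|^2-\dot\Phi_1^2\right).$$

Take $s_0=r_0+2$, and let $\Sigma_{s_0}$ pass through the centre at $\tau=1$. For small $p$ this slice leaves the support, and $\tilde X(s_0)=O(p)$, $X(s_0)=O(p^2)$. So Proposition 1 applies with $\varepsilon_1=O(p^2)$, and (i) and (ii) follow as before. By (23), every limit point $A_2$ of $A/p^2$ satisfies

$$t^{3/2}R_2(t,0)=\mathrm{Re}(A_2\mathrm e^{imt})+O(t^{-1/10}).\tag{34}$$

It remains to identify $A_2$. For $t\ge r_0$ we have $\Phi_1=\psi(t-r)/r$, with $\psi$ supported in $[-r_0,r_0]$. Hence $S=-8\pi r^{-2}\partial_r(\psi^2/r)$, which gives $\|S\|_{H^2}=O(t^{-2})$. An integration by parts also gives $\sup_\xi|\widehat S|=O(t^{-2})$. By Plancherel's theorem $\widehat S(t,0)=I(t)$, and this vanishes for $t\ge r_0$.

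With $\omega=\sqrt{m^2+|\xi|^2}$, the function

$$c(\xi)=\widehat R_*(\xi)-\frac{im^2}\omega\int_0^\infty\mathrm e^{-i\omega t}\,\widehat S(t,\xi)\,dt$$

is therefore bounded, continuous and integrable, and $c(0)=\beta(m)$. Let $R_{\rm free}$ be the free solution with Fourier transform $\mathrm{Re}(c\,\mathrm e^{i\omega t})$. Then $R_2-R_{\rm free}$ is the advanced solution with source $m^2S$. It vanishes at $(t,0)$ for $t>r_0$, because the future of that point misses the support of $S$.

We now compute in two ways the limit, as $z\downarrow0$, of

$$\sqrt z\int_0^\infty t\,\mathrm e^{-(z+im)t}R_{\rm free}(t,0)\,dt.$$

By (34) the limit is $\sqrt\pi A_2/2$. By the Fourier representation, the expression equals

$$\frac{\sqrt z}{2(2\pi)^3}\int\left[\frac{c}{(z-i(\omega-m))^2}+\frac{\bar c}{(z+i(\omega+m))^2}\right]d^3\xi.$$

Only the first term near $\xi=0$ contributes. Rescaling $\xi$ by $\sqrt z$ and using dominated convergence, the limit is

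$$\frac{c(0)}{2(2\pi)^3}\int\left(1-\frac{i|\xi|^2}{2m}\right)^{-2}d^3\xi=\frac{c(0)}{2(2\pi)^3}\,\pi^2(2m)^{3/2}\mathrm e^{3\pi i/4}.$$

Equating the two limits proves (32).

Next, $\mathrm{Im}\,\beta=-m\int_0^\infty I\cos(mt)\,dt$, and inverting the cosine transform gives the first formula in (33). Since $I$ is smooth, even and compactly supported, integration by parts gives $\beta=\ddot I(0)/m^2+O(m^{-4})$. Here $\ddot I(0)=-32\pi\|\Delta\Phi_*\|^2$, which is the second formula. Finally, $\beta$ is entire and non-zero for large real $m$, so it has finitely many positive zeros. ∎

## 7. Conclusions

We have shown that dispersive, spherically symmetric solutions of GR of any size persist globally in the Starobinsky model for small $\ell$. In the limit $\ell\to0$ the quadratic term cannot lower the threshold of collapse.

At late times the central Ricci scalar generically oscillates with period $2\pi\sqrt{3\ell}$ and envelope $\tau^{-3/2}$. The long-range gravitational field produces no logarithmic drift of the phase when it is measured in central proper time. For weak pulses the coefficient of $p^2$ in $|A|$ scales as $\ell^{1/4}$ for small $\ell$. There is thus no positive coupling below which the oscillations cease, a possibility that the simulations of [3] could not exclude.

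The results have definite limits. Unlike [7], we assume spherical symmetry and compact support, so the Gaussian data of [3] are covered only after truncation. We give no numerical value for $\ell_0$, and the remainder in (1) is not uniform in $\ell$. We describe the invariant $R(\tau)$, whereas [3] plots the lapse and the extrinsic curvature in harmonic slicing. Solutions exactly at the threshold of collapse are not treated.

## Appendix A. Estimates for the metric

The average $\mathcal A$ is bounded on $L^\infty$ and satisfies $r\partial_r\mathcal Aw=w-3\mathcal Aw$. On a Euclidean ball, $\mathcal Aw(x)=\int_0^1z^2w(zx)\,dz$. Minkowski's inequality shows that it is bounded there on every $H^i$.

### A.1. Proof of Lemma 1

On $\mathbb H^3$, consider $\mathcal A$ acting on $w\sinh y\in L^2(dy)$. For $y\ge1$ its kernel is $O(\mathrm e^{-2(y-y')})$, supported in $y'\le y$. Also $\partial_y\mathcal Aw=\coth y\,(w-3\mathcal Aw)$. Together with the bound near the centre, this shows that $\mathcal A$ is bounded on $H^i(\mathbb H^3)$.

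Define also

$$\mathcal Bw=-\cosh y\int_y^\infty\frac{\sinh y'}{\cosh^2y'}\,w\,dy'.$$

This operator maps $L^\infty$ and $L^2$ boundedly to $L^\infty$. Acting on $w\sinh y$, its kernel is $O(\mathrm e^{-2(y'-y)})$, supported in $y'\ge y$, so it is bounded on $L^2$. Since $\nabla\mathcal Bw=\mathbf b\,(\mathcal Bw+w)$, it maps $H^i$ to $H^{i+1}$.

With $N$ bounded at infinity, equations (9) and (10) become

$$\begin{gathered}\gamma^2=1-\tanh^2y\;\mathcal A(s^2q),\qquad\nabla\gamma^2=-\mathbf b\,s^2\left[q+(2\,\mathrm{sech}^2y-3)\mathcal Aq\right],\\ N-1=\mathcal Bh,\qquad h=\gamma^{-2}\left[(1-\gamma^2)(N-1)+\tfrac12Ns^2(\mathcal Aq+\varpi)\right].\end{gathered}\tag{A1}$$

Here $q=\rho-\mathbf b\cdot j/\gamma$ and $sk-1=s^2\mathbf b\cdot j/(2\gamma)$. By (12), each of $s^2\rho$, $s^2j$ and $s^2\varpi$ is $s^{-1}$ times a quadratic form in $\mathcal V$. Outside the support $\mathcal G$ and its derivatives are $O(\mathrm e^{-3y})$, so all the norms are finite.

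Since $\gamma=1$ at the centre, continuity in $y$ gives $|\gamma-1|\lesssim s^{-1}\|\mathcal V\|_\infty^2$. On the right-hand sides of (A1), the unknowns $\gamma-1$ and $N-1$ appear with small coefficients and can be absorbed. In $L^\infty$ this gives the first bound in (a). Because $\mathcal B$ integrates inwards, it also shows that $N$ cannot reach zero. In $H^i$ the Moser inequalities give the second bound, and the same bound for $h$.

Radial fields satisfy $\sinh y\,|w|\lesssim\|w\|_{H^1}$. Since $\nabla N=\mathbf b\,(N-1+h)$, it follows that $\|\nabla^2N\|_\infty\lesssim\|N-1+h\|_{H^2}$. This is the third bound. The estimate for $M/r$ follows from

$$\frac{2M}r=\frac1{\sinh y}\int_0^ys^2q\,\sinh^2y'\cosh y'\,dy'.$$

For (b), note that $\mathcal A$ and $\mathcal B$ commute with $\partial_s$. Differentiate (A1) once and estimate in $H^1$, then twice and estimate in $L^2$. At each stage the new unknowns appear linearly, with coefficients $O(K_d^2/s)$, and are absorbed.

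The same argument applies to the derivative with respect to a parameter, denoted by a prime. When $s^{-1}\|\mathcal V\|_{H^2}^2$ is small, it gives for $i\le2$

$$\|\mathcal G'\|+\|N'\|_\infty\lesssim s^{-1}\|\mathcal V\|_\infty\|\mathcal V'\|,\qquad\|\mathcal G'\|_{H^i}\lesssim s^{-1}\|\mathcal V\|_{H^2}\|\mathcal V'\|_{H^i}.\tag{A2}$$

### A.2. Proof of (30)

On $B$ we have $r^2|\mathcal Aw|\le\int_0^rr'|w|\,dr'\lesssim\|w\|$. Differentiate (9) and the integrated form of (10) $i$ times in $t$. This gives linear Volterra equations in $r$ for $\partial_t^i\Gamma$ and $\partial_t^iN$, with bounded kernels. Gronwall's inequality bounds these functions in $L^\infty$ by the $L^2$ norms of their sources. The sources consist of $\partial_t^i(\rho,j,\varpi)$ and products involving fewer time derivatives of $N$ and $\Gamma$.

Spatial derivatives follow from (10) and from $\nabla\Gamma^2=x\,(2H^2-q+\mathcal Aq)$. Induction on the total order, using $H^2\subset L^\infty$ and $H^1\subset L^4$, gives $[\mathcal M]_2\lesssim1$.

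At order three, each product has at most one factor that is not controlled at order two. That factor is a third derivative in $L^2$ or a second derivative in $H^1$. Hence $[\mathcal M]_3\lesssim1+[U]_3$.

Subtracting the Volterra equations for the two solutions gives the difference estimate.

## Appendix B. Generic non-vanishing of the amplitude

We prove Theorem 1(iii). Here $m$ is fixed. Constants may depend on $m$ and on the given solution, but not on the large time $s_1$ chosen below.

*Step 1: the family.* Let $\chi(y)$ be a smooth radial bump function with $\chi(0)=1$. On $\Sigma_{s_1}$, replace $V_3$ by $V_3+\mu\chi$, keep $P$, $\tilde P$ and $\theta$ fixed, and solve the constraints (9). Write a prime for $\partial_\mu$. By (20) and (A2), $\|\mathcal V'(s_1)\|_{H^2}\lesssim1$. Also $\mathrm{Re}\,\zeta'(s_1,0)=1$.

Evolve these data backwards. The past of their support meets the future of the initial slice in a compact set, and elsewhere the solution is Schwarzschild. For $|\mu|$ small, depending on $s_1$, Cauchy stability gives a smooth family of polar initial data, supported in a possibly larger ball. It also keeps the solutions close to the given one on $\Sigma_{s_0}$, so Proposition 1 applies to all of them. In particular they satisfy (i) and (ii).

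*Step 2: one more derivative.* Multiply (17) and (18) by $N$ and commute with $\nabla^3$. The mass terms now give a commutator of lower order, bounded by $m\|\nabla N\|_{H^2}\|V\|_{H^2}$. The curvature terms and, by (20), the field $\tilde V_3$ are also of lower order. The resulting energy norm $E_3\simeq\|\mathcal V\|_{H^3}$ satisfies

$$\frac{dE_3}{ds}\lesssim s^{-5/4}E_3+s^{-1+2\delta}.$$

Hence $\|\mathcal V\|_{H^3}\lesssim s^{2\delta}$.

*Step 3: the linearized equations.* The field $\mathcal V'$ solves the linear parts of (17) and (18) with source

$$\frac{N'}N\,n\mathcal V+s^{-1}\mathcal G'*(\mathcal V,\nabla\mathcal V)+(s^{-1}\mathcal G+s^{-3/2}\mathcal V)*\mathcal V'.$$

Use the sum of the two order-zero energies of Section 4.2. It is coercive by the linearization of (20). By (22) and (A2), the first source term is bounded by $C\varepsilon^2s^{-1}\|\mathcal V'\|$, with $C$ absolute. The others have integrable coefficients, by Step 2. We may assume $\varepsilon$ was fixed small enough that this gives $\|\mathcal V'\|\lesssim s^\delta$ for $s\ge s_1$.

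For $i=1,2$, multiply the equations by $N$ and commute with $\nabla^i$. The mass terms produce $m[\nabla^i,N]V'$ and $m\nabla^i(N'V)$. Since $\mathcal G'$ contains $\nabla N'$, (A2) bounds both by $s^{-1+2\delta}\|\mathcal V'\|_{H^{i-1}}$. The curvature terms and $\tilde V_3'$ obey the same bound. All remaining terms are $O(s^{-5/4}\|\mathcal V'\|_{H^i})$. Hence

$$\|\mathcal V'\|_{H^i}\lesssim s^{(2i+1)\delta}\quad(i\le2),\qquad\|N'\|_{H^2}\lesssim s^{-1+4\delta}.$$

*Step 4: variation of the amplitude.* Let $\vartheta=\int_{s_1}^sN\,ds'$ and $w=\mathrm e^{-im\vartheta}\zeta$. Then

$$w'=\mathrm e^{-im\vartheta}(\zeta'-im\vartheta'\zeta),\qquad\partial_sw'=\mathrm e^{-im\vartheta}(\mathcal R'-im\vartheta'\mathcal R).$$

Step 3 gives $\|\vartheta'\|_{H^2}\lesssim s^{4\delta}$, and the linearization of (20) gives $\|V_2'\|_{H^1}\lesssim s^{-1+5\delta}$. Therefore $\|w'\|_{H^2}\lesssim s^{6\delta}$ and $\|\partial_sw'\|\lesssim s^{-3/2+6\delta}$. By (28),

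$$|w'(s,0)-\zeta'(s_1,0)|\lesssim s_1^{-1/8+6\delta}=s_1^{-1/20}\qquad(s\ge s_1).$$

Choose $s_1$ so large that $\mathrm{Re}\,w'(s,0)\ge1/2$. If $A=0$ at $\mu=0$, we integrate in $\mu$ and let $s\to\infty$. This gives $|A|=6m\lim|w(s,0)|\ge3m|\mu|$. ∎

## References

[1] T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. **82** (2010) 451.

[2] A. A. Starobinsky, Phys. Lett. B **91** (1980) 99.

[3] U. K. Beckering Vinckers, Á. de la Cruz-Dombriz and D. Pollney, *Numerical solutions for the f(R)-Klein-Gordon system*, arXiv:2304.03794.

[4] Y. R. Baez, *Critical collapse for the Starobinsky R² model*, arXiv:2212.14805.

[5] P. G. LeFloch and Y. Ma, *Nonlinear stability of self-gravitating massive fields*, Ann. PDE **10** (2024), arXiv:1712.10045.

[6] A. D. Ionescu and B. Pausader, *The Einstein-Klein-Gordon Coupled System*, Princeton University Press (2022).

[7] P. G. LeFloch and Y. Ma, *The general-relativistic limit of f(R) gravity*, arXiv:2610.38795.

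[8] P. G. LeFloch and F. C. Mena, *A first-order formulation of f(R) gravity in spherical symmetry*, arXiv:2512.06908.

[9] J. Luk and S.-J. Oh, *Quantitative decay rates for dispersive solutions to the Einstein-scalar field system in spherical symmetry*, arXiv:1402.2984.

[10] J. Luk and S.-J. Oh, *Global nonlinear stability of large dispersive solutions to the Einstein equations*, arXiv:2108.13379.

[11] J. Luk, S.-J. Oh and S. Yang, Ann. PDE **4** (2018), arXiv:1605.03893.

[12] L. Andersson and V. Moncrief, J. Differential Geom. **89** (2011) 1.

[13] J. Wang, *Future stability of the 1+3 Milne model for Einstein-Klein-Gordon system*, arXiv:1805.01106.

[14] D. Fajman and Z. Wyatt, *Attractors of the Einstein-Klein-Gordon system*, arXiv:1901.10378.

[15] J. Wang and W. Yuan, *Global stability of the open Milne spacetime*, arXiv:2307.04405.

[16] S. Klainerman, Comm. Pure Appl. Math. **38** (1985) 631.

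[17] N. Hayashi and P. I. Naumkin, Amer. J. Math. **120** (1998) 369; H. Lindblad and A. Soffer, Lett. Math. Phys. **73** (2005) 249.

[18] S. Klainerman and A. Majda, Comm. Pure Appl. Math. **34** (1981) 481; G. Browning and H.-O. Kreiss, SIAM J. Appl. Math. **42** (1982) 704.

[19] H. S. Reall and C. M. Warnick, *Effective field theory and classical equations of motion*, arXiv:2105.12028.

[20] B. Whitt, Phys. Lett. B **145** (1984) 176.

[21] T. J. R. Hughes, T. Kato and J. E. Marsden, Arch. Rational Mech. Anal. **63** (1977) 273.
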